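\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Metric Spaces Embeddable into the Isomorphism Class\\ of a Banach Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\I(X)$ be the isomorphism class of a Banach space $X$, metrized by the logarithmic Banach--Mazur distance. Answering a question of Sch\"affer, Johnson and Odell showed that $\I(X)$ is unbounded when $X$ is separable and infinite-dimensional. For every such $X$, we prove that $\I(X)$ contains an isometric copy of each bounded subset of $\ell_\infty$, and hence of each separable bounded metric space. It also contains a bi-Lipschitz copy of all of $\ell_\infty$, with distortion bounded by an absolute constant. The isometric statement fails without boundedness, since the integers require distortion at least $2$ in $\I(c_0)$. The argument also gives a new proof of the Johnson--Odell theorem that uses no ordinal index.
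\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\I(X)$ denote the class of Banach spaces isomorphic to a given Banach space $X$, with the logarithmic Banach--Mazur distance $\dBM$. We study the problem of which metric spaces occur as subsets of $\I(X)$ when $X$ is separable and infinite-dimensional.

Since $\I(X)$ is connected, it contains all two-point metric spaces exactly when it is unbounded. Whether this always holds was asked by Sch\"affer \cite[p.~99]{Schaffer} in 1976. Johnson and Odell \cite{JO} proved in 2005 that it holds for every separable infinite-dimensional $X$. Their proof rests on a study of elastic spaces by means of Bourgain's ordinal index. Alspach and Sar\i{} \cite[Theorem~1]{AS} later showed that separable infinite-dimensional elastic spaces contain $C[0,1]$, which gives another route to the same conclusion. Godefroy \cite{Godefroy} obtained the conclusion for all infinite-dimensional subspaces of $\ell_\infty$ under Martin's Maximum.

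The information that these results give about $\I(X)$ concerns its diameter. Other configurations have been studied in different settings. Kobos and Swanepoel \cite{KS} found arbitrarily large finite equilateral sets of two-dimensional normed spaces. C\'uth, Doucha, and Kurka \cite[Theorem~1]{CDK} compared the Banach--Mazur distance on the class of all separable spaces with the Gromov--Hausdorff distance at small scales. We have not found the embedding problem for $\I(X)$ stated in full generality, and we know of no earlier result that settles it for every $X$ even in the case of three points.

We solve the problem for all separable bounded metric spaces, and we solve it up to an absolute constant for all separable metric spaces. Neither answer depends on $X$. The terminology is explained in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $X$ be a separable infinite-dimensional Banach space.
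\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every bounded subset of $\ell_\infty$ embeds isometrically into $(\I(X),\dBM)$. In particular, so does every separable bounded metric space.
\item The space $\ell_\infty$ embeds into $(\I(X),\dBM)$ with distortion at most $3\cdot10^4$. In particular, so does every separable metric space.
\item If $X=c_0$, then $\ZZ$ does not embed into $(\I(X),\dBM)$ with distortion less than $2$.
\end{enumerate}
\end{theorem}

For example, applying (i) to $\{0,D\}^{\NN}$ gives, for every $D>0$, continuum many equivalent norms on $X$ at mutual distance exactly $D$.

Parts (i) and (ii) come from an explicit renorming. The proof uses neither the Johnson--Odell theorem nor transfinite induction, but several of its ingredients are known. The norm in Lemma~\ref{lem:smoothing} is a version of the Lindenstrauss--Pe\l czy\'nski renorming \cite{LP}, which also underlies the diameter arguments in \cite{JO,AS}. Summation along the branches of a tree, and the selection of a branch by a gliding hump argument, are familiar from the standard bases of $C(\omega^n)$; see \cite[Section~2]{AS}. Fukano \cite{Fukano} computes Gromov--Hausdorff distances by showing that an improvement on the identity would produce an impossible map between finite graphs. Our lower bound uses this principle, with sparse hypergraphs and set-valued maps of bounded multiplicity.

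Section~\ref{sec:prelim} fixes notation and states the classical theorems that we quote. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are taken over a fixed field, either $\mathbb R$ or $\mathbb C$, and isomorphisms are linear and surjective. We put $\NN=\{1,2,\ldots\}$. The symbol $\ell_\infty$ always denotes the space of bounded real sequences $s=(s(\nu))_{\nu\in\NN}$ with the supremum norm.

\begin{definition}\label{def:bm}
The \emph{logarithmic Banach--Mazur distance} between nonzero isomorphic Banach spaces $Y$ and $Z$ is
\[
 \dBM(Y,Z)=\inf\bigl\{\log(\|T\|\,\|T^{-1}\|):T:Y\to Z\text{ is an isomorphism}\bigr\}.
\]
The metric space $\I(X)$ consists of the spaces isomorphic to $X$, where two spaces at distance zero are identified. Each of its points is represented by an equivalent norm on $X$.
\end{definition}

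We write $Y\oplus Z$ for the direct sum with the maximum norm. Taking the direct sum of two isomorphisms of norm one shows that
\begin{equation}\label{eq:sum}
 \dBM(Y\oplus Z,Y'\oplus Z')\le\max\{\dBM(Y,Y'),\dBM(Z,Z')\}.
\end{equation}

\begin{definition}\label{def:distortion}
A map $F$ between metric spaces is an \emph{embedding with distortion at most $D$} if there is $\lambda>0$ such that
\[
 \lambda\,d(x,y)\le d(F(x),F(y))\le D\lambda\,d(x,y)
\]
for all $x,y$. It is \emph{isometric} if this holds with $D=\lambda=1$.
\end{definition}

If $(z_\nu)$ is a dense sequence in a metric space, then the Fr\'echet map $x\mapsto(d(x,z_\nu)-d(z_1,z_\nu))_\nu$ embeds that space isometrically into $\ell_\infty$.

\begin{theorem}[Banach--Mazur, Schauder; see {\cite[Chapter~1]{AK}}]\label{thm:universal}
Every separable Banach space is linearly isometric to a subspace of $C[0,1]$, and $C[0,1]$ has a monotone Schauder basis.
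\end{theorem}

We fix such a basis, denote its partial sum projections by $P_m$, and put $P_0=0$. Thus $P_m$ has finite rank, $\|P_m\|\le1$, and $P_mx\to x$ for every $x\in C[0,1]$.

\begin{theorem}[James \cite{James}, Sobczyk \cite{Sobczyk}]\label{thm:c0}
If $Y$ is isomorphic to $c_0$, then there is a linear map $J:c_0\to Y$ with $\|x\|\le\|Jx\|\le2\|x\|$ for all $x$. Every operator of norm at most $1$ from a subspace of a separable Banach space into $c_0$ extends to the whole space with norm at most $2$.
\end{theorem}

\begin{definition}\label{def:hypergraph}
An \emph{$n$-uniform hypergraph} is a pair $(V,\E)$, where $V$ is a nonempty finite set and $\E$ is a family of $n$-element subsets of $V$, called \emph{edges}. We require that the edges cover $V$. For an integer $g\ge2$, the hypergraph is \emph{$g$-sparse} if
\begin{equation}\label{eq:sparse}
 \sum_{E\in\E,\ E\cap U\ne\varnothing}(|E\cap U|-1)\le|U|-1
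\end{equation}
for every nonempty $U\subseteq V$ with $|U|\le g$.
\end{definition}

We use three immediate consequences of \eqref{eq:sparse}. Two distinct vertices lie in at most one common edge. If $|U|\le g$, then at most $|U|$ edges meet $U$ in two or more points. If $|U|\le g$, then at most $n|U|$ ordered pairs of distinct points of $U$ lie in a common edge.

\begin{theorem}[Erd\H{o}s--Sachs \cite{ES}]\label{thm:girth}
For all integers $d,g\ge3$, there is a finite simple $d$-regular graph with no cycle of length at most $g$.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with the obstruction behind Theorem~\ref{thm:main}(iii).

\begin{proposition}\label{prop:obstruction}
For all $Y,Z\in\I(c_0)$,
\begin{equation}\label{eq:obstruction}
 \dBM(Y,Z)\le\max\{\dBM(Y,c_0),\dBM(Z,c_0)\}+4\log15.
\end{equation}
Consequently, $\ZZ$ does not embed into $\I(c_0)$ with distortion less than $2$.
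\end{proposition}

\begin{proof}
By Theorem~\ref{thm:c0}, there are operators $J:c_0\to Y$ and $S:Y\to c_0$ of norm at most $2$ such that $SJ$ is the identity. Put $Y'=\ker S\oplus c_0$. The map $y\mapsto(y-JSy,Sy)$ from $Y$ to $Y'$ has norm at most $5$, and its inverse $(w,x)\mapsto w+Jx$ has norm at most $3$. Since $Y'$ is linearly isometric to $Y'\oplus c_0$, \eqref{eq:sum} gives $\dBM(Y,Y\oplus c_0)\le2\log15$. In the same way, $\dBM(Z,c_0\oplus Z)\le2\log15$. Applying \eqref{eq:sum} to $Y\oplus c_0$ and $c_0\oplus Z$ now gives \eqref{eq:obstruction}.

Let $F:\ZZ\to\I(c_0)$ satisfy the inequalities of Definition~\ref{def:distortion}. For $m\in\NN$, \eqref{eq:obstruction} yields
\[
 2\lambda m\le\dBM(F(m),F(-m))\le D\lambda m+\dBM(F(0),c_0)+4\log15.
\]
Letting $m\to\infty$ shows that $D\ge2$.
\end{proof}

The construction for parts (i) and (ii) needs four lemmas. The first is standard and provides coordinates on $X$.

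\begin{lemma}\label{lem:coordinates}
Let $X$ be a separable infinite-dimensional Banach space, and let $\Gamma$ be a countably infinite set. There are an equivalent norm on $X$ and a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma\in\Gamma}$ such that $\|e_\gamma\|=\|e_\gamma^*\|=1$ in this norm and $(e_\gamma^*(x))_\gamma\in c_0(\Gamma)$ for every $x\in X$.
\end{lemma}

\begin{proof}
We may take $\Gamma=\NN$. Let $(x_m)$ be dense in $X$, and suppose that $e_k,e_k^*$ have been chosen for $k<m$. Let $F$ be the span of $x_1,\ldots,x_m,e_1,\ldots,e_{m-1}$. Choose finitely many norm-one functionals $f_l$ with $\max_l|f_l(y)|\ge\|y\|/2$ for $y\in F$. Let $e_m$ be a unit vector annihilated by all $f_l$ and by $e_1^*,\ldots,e_{m-1}^*$. Then
\[
 \|e_m-y\|\ge\max\{\|y\|/2,\,1-\|y\|\}\ge1/3\qquad(y\in F).
\]
The Hahn--Banach theorem gives $e_m^*$ of norm at most $3$ that vanishes on $F$ and satisfies $e_m^*(e_m)=1$. The resulting system is biorthogonal, and $e_m^*(x)\to0$ for every $x$ by density. The norm $\max\{\|x\|,\sup_m|e_m^*(x)|\}$ has the required properties.
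\end{proof}

The second lemma provides norms in which changing the signs of a bounded number of successive blocks has little effect.

\begin{lemma}\label{lem:smoothing}
There are norms $W_\Lambda$, $\Lambda\ge1$, on $C[0,1]$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\|x\|\le W_\Lambda(x)\le\Lambda\|x\|$.
\item $W_\Lambda\le W_{\Lambda'}\le(\Lambda'/\Lambda)W_\Lambda$ whenever $\Lambda\le\Lambda'$.
\item If $n\le\Lambda$, $0=m_0<m_1<\cdots<m_n$, and $v_i$ lies in the range of $P_{m_i}-P_{m_{i-1}}$ for each $i$, then
\[
 W_\Lambda\Bigl(\sum_{i=1}^nv_i\Bigr)\le3W_\Lambda\Bigl(\sum_{i=1}^n(-1)^iv_i\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L_\Lambda$ be the set of finitely supported real sequences $\lambda=(\lambda_m)_{m\ge1}$ such that $\sup_m|\lambda_m|\le1$ and $\sum_m|\lambda_m-\lambda_{m+1}|\le\Lambda$. Define
\[
 T_\lambda=\sum_{m\ge1}\lambda_m(P_m-P_{m-1})=\sum_{m\ge1}(\lambda_m-\lambda_{m+1})P_m,
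 \qquad
 W_\Lambda(x)=\sup_{\lambda\in\mathcal L_\Lambda}\|T_\lambda x\|.
\]
We have $\|T_\lambda\|\le\Lambda$ for $\lambda\in\mathcal L_\Lambda$, and every $P_m$ is one of these operators. This proves (a). Part (b) follows from the inclusions $\mathcal L_\Lambda\subseteq\mathcal L_{\Lambda'}\subseteq(\Lambda'/\Lambda)\mathcal L_\Lambda$.

For (c), put $\theta_m=(-1)^i$ if $m_{i-1}<m\le m_i$, and $\theta_m=(-1)^n$ if $m>m_n$. For $\lambda\in\mathcal L_\Lambda$, the product $\lambda\theta$ has variation at most $\Lambda+2n\le3\Lambda$, so $\lambda\theta/3\in\mathcal L_\Lambda$. Since $T_\lambda(\sum_iv_i)=T_{\lambda\theta}(\sum_i(-1)^iv_i)$, the inequality follows.
\end{proof}

The third lemma is a form of the classical existence theorem for hypergraphs of large girth; compare \cite{EH}. We derive the version that we need from Theorem~\ref{thm:girth}.

\begin{lemma}\label{lem:sparse}
For all integers $n,D,g\ge2$, there is a $g$-sparse $n$-uniform hypergraph $(V,\E)$ with $|\E|=D|V|$.
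\end{lemma}

\begin{proof}
Take an $nD$-regular graph $G$ with no cycle of length at most $2g$, and let $V$ be its vertex set. Partition the neighborhood of each $v\in V$ into $D$ sets of size $n$, and call $v$ the \emph{center} of these sets. Let $\E$ consist of all the sets obtained. They cover $V$. Sets with different centers are different because $G$ has no $4$-cycle, so $|\E|=D|V|$.

Let $1\le|U|\le g$, and consider the bipartite incidence graph between $U$ and the members of $\E$ that meet $U$. Suppose that it has a cycle $u_1,E_1,\ldots,u_l,E_l,u_1$, where $2\le l\le g$. Replacing each $E_i$ by its center gives a closed walk of length $2l$ in $G$. Consecutive sets $E_i$ are distinct and intersect, so their centers differ. Consecutive vertices $u_i$ also differ. Hence the walk never backtracks, and it contains a cycle of length at most $2g$, a contradiction. The incidence graph is therefore a forest. It has fewer edges than vertices, which is \eqref{eq:sparse}.
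\end{proof}

We now fix the combinatorial data. Enumerate the pairs of integers $(n,\nu)$ with $n\ge81$ and $\nu\in\ZZ$ as $(n_j,\nu_j)_{j\in\NN}$, and put $M_j=n_j^{14}$. Using Lemma~\ref{lem:sparse}, choose recursively $g_j$-sparse $n_j$-uniform hypergraphs $(V_j,\E_j)$, where $g_j\ge2$, such that
\begin{equation}\label{eq:choice}
 |\E_j|=4M_j^4|V_j|,
 \qquad
 g_j\ge(M_j+M_k)|V_k|\quad(k<j).
\end{equation}

A \emph{$j$-move} is a triple $(a,b,E)$, where $a,b\in\NN$ are distinct and $E\in\E_j$. A \emph{$j$-position} is a sequence of fewer than $n_j$ such moves, possibly empty. A \emph{$j$-branch} is a sequence of exactly $n_j$ such moves. Put
\[
 \Gamma_j=\{(j,\sigma,a,u):\sigma\text{ is a $j$-position},\ a\in\NN,\ u\in V_j\},
 \qquad
 \Gamma=\bigcup_{j\in\NN}\Gamma_j.
\]
The \emph{level} of $(j,\sigma,a,u)$ is the length of $\sigma$ plus one. A set $\{(j,\sigma,a)\}\times V_j$ is a \emph{block}, and a set $\{(j,\sigma,a)\}\times E$ with $E\in\E_j$ is a \emph{cell}. Each block, together with the cells in it, is a copy of $(V_j,\E_j)$. If $\tau=((a_i,b_i,E_i))_{i=1}^{n_j}$ is a $j$-branch and $\tau_{<i}$ denotes its first $i-1$ moves, then the \emph{path} of $\tau$ is
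\[
 \bigcup_{i=1}^{n_j}\{(j,\tau_{<i},a_i)\}\times E_i.
\]
A path in $\Gamma_j$ consists of one cell at each level and has $n_j^2$ points.

The fourth lemma shows that a set-valued map of bounded multiplicity cannot carry the edges of one of these hypergraphs into the paths built from the others.

\begin{lemma}\label{lem:edge}
Fix $j$ and put $M=M_j$. Let $S_u$, $u\in V_j$, be subsets of
\[
 \bigcup\{\Gamma_k:k\ne j,\ n_k^2\le M\}.
\]
Suppose that each $S_u$ has at most $M$ points and that each point belongs to $S_u$ for at most $M$ vertices $u$. Then there is $E\in\E_j$ such that every path meets $S_u$ for at most one $u\in E$.
\end{lemma}

\begin{proof}
Call $E\in\E_j$ \emph{bad} if there are distinct $u,u'\in E$ and points $\gamma\in S_u$, $\gamma'\in S_{u'}$ on a common path. Let $\Gamma_k$ contain that path, so that $k\ne j$ and $n_k^2\le M$. By symmetry, we may assume that the level of $\gamma'$ is at most that of $\gamma$. We count the bad edges in three cases, using the fact that $(u,u')$ determines $E$.

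Suppose first that $\gamma'=\gamma$ or that $\gamma'$ has smaller level than $\gamma$. The position occurring in $\gamma$ determines all cells of smaller level on any path through $\gamma$. Hence, once $\gamma$ is given, there are at most $n_k(n_k-1)+1\le M$ choices for $\gamma'$. Choosing $u,\gamma,\gamma',u'$ in this order, we obtain at most $M^3|V_j|$ bad edges.

In the other two cases, $\gamma$ and $\gamma'$ are distinct points of one cell, and hence of one block $B\subseteq\Gamma_k$. Suppose that $k<j$, and put $U_B=\{v\in V_j:S_v\cap B\ne\varnothing\}$. By \eqref{eq:choice}, $|U_B|\le M|V_k|\le g_j$. Therefore at most $|U_B|$ members of $\E_j$ meet $U_B$ in two or more points. The blocks are disjoint, so this case accounts for at most
\[
 \sum_B|U_B|\le\sum_{v\in V_j}|S_v|\le M|V_j|
\]
bad edges.

Suppose finally that $k>j$, and put $Z_B=B\cap\bigcup_{v\in V_j}S_v$. By \eqref{eq:choice} with the indices interchanged, $|Z_B|\le M|V_j|\le g_k$. Therefore at most $n_k|Z_B|\le M|Z_B|$ ordered pairs of distinct points of $Z_B$ lie in a common cell. Each such pair $(\gamma,\gamma')$ allows at most $M^2$ pairs $(u,u')$. Since $\sum_B|Z_B|\le M|V_j|$, this case accounts for at most $M^4|V_j|$ bad edges.

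In total there are at most $(M^3+M+M^4)|V_j|<|\E_j|$ bad edges, so some edge is not bad.
\end{proof}

Next we attach to each $j$ a numerical invariant of Banach spaces. Write $n=n_j$, let $Y$ be a Banach space, and let $\xi=(\xi_{\sigma,a,u})$ be a family in $Y$ indexed by $(j,\sigma,a,u)\in\Gamma_j$. For a $j$-branch $\tau=((a_i,b_i,E_i))_{i=1}^n$, put
\begin{equation}\label{eq:vectors}
\begin{gathered}
 y_i(\tau)=\sum_{u\in E_i}(\xi_{\tau_{<i},a_i,u}-\xi_{\tau_{<i},b_i,u}),\\
 y(\tau)=\sum_{i=1}^ny_i(\tau),
 \qquad
 z(\tau)=\sum_{i=1}^n(-1)^iy_i(\tau).
\end{gathered}
\end{equation}
We call $\xi$ a \emph{$j$-system} if it satisfies the following two conditions.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For every $j$-position $\sigma$, all distinct $a,b\in\NN$, every $U\subseteq V_j$ with $|U|\le n^7$, and all scalars $\theta_u$ of modulus one,
\[
 \Bigl\|\sum_{u\in U}\theta_u(\xi_{\sigma,a,u}-\xi_{\sigma,b,u})\Bigr\|\le\min\{|U|,n\}.
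\]
\item $\|z(\tau)\|\le n$ for every $j$-branch $\tau$.
\end{enumerate}
Define
\[
 \varphi_j(Y)=\frac1n\,\sup_\xi\,\inf_\tau\|y(\tau)\|,
\]
where $\xi$ ranges over the $j$-systems in $Y$ and $\tau$ ranges over the $j$-branches. The zero family is a $j$-system, and (S1) gives $0\le\varphi_j(Y)\le n$. An isomorphism $T:Y\to Z$ of norm one sends $j$-systems to $j$-systems, and $\|Ty(\tau)\|\ge\|y(\tau)\|/\|T^{-1}\|$. Consequently,
\begin{equation}\label{eq:invariant}
 \varphi_j(Y)\le\exp(\dBM(Y,Z))\,\varphi_j(Z).
\end{equation}
The following proposition is proved by renorming $X$ so that infinitely many of these invariants take prescribed values.

\begin{proposition}\label{prop:construction}
Let $X$ be a separable infinite-dimensional Banach space, and let $R\ge1$. There are equivalent norms $|\cdot|_s$ on $X$, $s\in\ell_\infty$, such that the spaces $X_s=(X,|\cdot|_s)$ satisfy
\begin{equation}\label{eq:bilipschitz}
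 \tfrac1{136}\|s-t\|_\infty\le\dBM(X_s,X_t)\le199\|s-t\|_\infty
 \qquad(s,t\in\ell_\infty)
\end{equation}
and
\begin{equation}\label{eq:isometric}
 \dBM(X_s,X_t)=\|s-t\|_\infty
 \qquad(\|s\|_\infty,\|t\|_\infty\le R).
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:coordinates} with the set $\Gamma$ constructed above. From now on, $X$ carries the norm $\|\cdot\|$ given by that lemma, and we regard it as a subspace of $C[0,1]$ by Theorem~\ref{thm:universal}. Write $x(\gamma)=e_\gamma^*(x)$. For $k\in\NN$ and $\Lambda\ge1$, define seminorms on $X$ by
\begin{align*}
 c_k(x)&=\sup\Bigl\{\sum_{\gamma\in C}|x(\gamma)|:C\text{ is a cell in }\Gamma_k\Bigr\},\\
 p_k(x)&=\sup\Bigl\{\Bigl|\sum_{\gamma\in A}x(\gamma)\Bigr|:A\text{ is a path in }\Gamma_k\Bigr\},\\
 Q_\Lambda(x)&=\sup\Bigl\{\sum_{\gamma\in\Gamma}\omega_\gamma|x(\gamma)|:0\le\omega_\gamma\le\Lambda^{-8},\ \sum_{\gamma\in\Gamma}\omega_\gamma\le\Lambda^6\Bigr\}.
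\end{align*}
They satisfy
\begin{equation}\label{eq:seminorms}
 p_k(x)\le n_kc_k(x)\le n_k^2\|x\|,
 \qquad
 Q_\Lambda(x)\le\Lambda^6\|x\|.
\end{equation}

For $s\in\ell_\infty$, put
\[
 \rho(s)=\max\{R,\|s\|_\infty\},
 \qquad
 \Lambda(s)=\exp(9\rho(s)).
\]
Let $L_k=\frac14\log n_k$, and define $h_k:\ell_\infty\to[-L_k,L_k]$ as follows. If $\nu_k\ne0$, let $h_k(s)$ be the point of $[-L_k,L_k]$ nearest to $\sgn(\nu_k)\,s(|\nu_k|)$. If $\nu_k=0$, let $h_k$ be the constant
\begin{equation}\label{eq:radial-choice}
 h_k=
 \begin{cases}
 L_k,&\varphi_k(X)\le\sqrt{n_k},\\
 -L_k,&\varphi_k(X)>\sqrt{n_k}.
 \end{cases}
\end{equation}
Every $h_k$ is $1$-Lipschitz. Define weights
\begin{gather*}
 w_k(s)=\min\{1,(\Lambda(s)/n_k)^{13}\},\\
 \alpha_k(s)=w_k(s)\,n_k^{-1/2}\exp(h_k(s)/2),
 \qquad
 \beta_k(s)=w_k(s)\exp(-h_k(s)/2).
\end{gather*}
We omit the argument $s$ when it is clear. Since $|h_k|\le L_k$ and $n_k^{1/4}\ge3$,
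\begin{equation}\label{eq:weights}
 3\alpha_k\le\beta_k,
 \qquad
 \alpha_k\le w_k\le1,
 \qquad
 w_kn_k^{-1/8}\le\beta_k\le w_kn_k^{1/8}.
\end{equation}
Moreover, $w_kn_k^2=\min\{n_k^2,\Lambda^{13}n_k^{-11}\}$. Hence
\begin{equation}\label{eq:cutoff}
 w_kn_k^2\le\Lambda^2\quad\text{for all }k,
 \qquad
 w_kn_k^2\le\Lambda^{-9}\quad\text{if }n_k>\Lambda^2.
\end{equation}

With $\Lambda=\Lambda(s)$, set
\begin{equation}\label{eq:norm}
 |x|_s=\max\Bigl\{\Lambda^{-9}W_\Lambda(x),\ Q_\Lambda(x),\ \sup_k\beta_k(s)c_k(x),\ \sup_k\alpha_k(s)p_k(x)\Bigr\}.
\end{equation}
Lemma~\ref{lem:smoothing}(a), \eqref{eq:seminorms}, \eqref{eq:weights}, and \eqref{eq:cutoff} give $\Lambda^{-9}\|x\|\le|x|_s\le\Lambda^6\|x\|$. Thus $|\cdot|_s$ is an equivalent norm, and
\begin{equation}\label{eq:radial-upper}
 \dBM(X_s,X)\le15\log\Lambda(s)=135\rho(s).
\end{equation}

\medskip\noindent\textit{Claim 1.}\quad For all $s,t\in\ell_\infty$,
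\[
 \dBM(X_s,X_t)\le\|s-t\|_\infty+198\,|\rho(s)-\rho(t)|.
\]

Assume that $\rho(s)\ge\rho(t)$, and put $\Delta=\|s-t\|_\infty$ and $q=\Lambda(s)/\Lambda(t)\ge1$. We compare the terms of \eqref{eq:norm} for $s$ with those for $t$. By Lemma~\ref{lem:smoothing}(b), the first term changes by a factor between $q^{-9}$ and $q^{-8}$. Rescaling the coefficients $\omega_\gamma$ gives
\[
 q^{-8}Q_{\Lambda(t)}\le Q_{\Lambda(s)}\le q^6Q_{\Lambda(t)}.
\]
Finally, $1\le w_k(s)/w_k(t)\le q^{13}$ and $|h_k(s)-h_k(t)|\le\Delta$. Therefore
\[
 q^{-9}\exp(-\Delta/2)\,|x|_t\le|x|_s\le q^{13}\exp(\Delta/2)\,|x|_t.
\]
The identity map now gives $\dBM(X_s,X_t)\le\Delta+22\log q$, which is Claim 1.

\medskip\noindent\textit{Claim 2.}\quad If $n_j\le\Lambda(s)$, then $\varphi_j(X_s)\ge\sqrt{n_j}\exp(h_j(s))$.

Write $n=n_j$ and $\Lambda=\Lambda(s)$. Here $w_j=1$, so $\beta_j\ge n^{-1/8}\ge2/n$. Consider the family
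\[
 \xi_{\sigma,a,u}=\beta_j^{-1}e_{(j,\sigma,a,u)}.
\]
Every vector $v$ occurring in (S1) or (S2) is a combination of at most $2n^7$ of the vectors $e_\gamma$, $\gamma\in\Gamma_j$, with coefficients of modulus $\beta_j^{-1}$. Hence
\[
 \max\{\Lambda^{-9}W_\Lambda(v),Q_\Lambda(v)\}\le2n^7\Lambda^{-8}\beta_j^{-1}\le1,
\]
and $c_k(v)=p_k(v)=0$ for $k\ne j$. It remains to estimate $c_j(v)$ and $p_j(v)$.

Let $v$ be the vector in (S1), with $U\ne\varnothing$. It is supported on two blocks of the same level and has $|U|$ nonzero coordinates in each. A cell lies in a single block, and a path has a single cell at that level. Thus
\[
 \alpha_jp_j(v)\le\beta_jc_j(v)\le\min\{|U|,n\},
\]
which proves (S1).

Let $\tau$ be a $j$-branch. Clearly $\beta_jc_j(z(\tau))\le n$. Let $A$ be the path of a $j$-branch $\tau'$, and let $l$ be the length of the longest common initial segment of $\tau$ and $\tau'$. The sum of the coordinates of $\beta_jy_i(\tau)$ over $A$ equals $n$ if $i\le l$. It has modulus at most $n$ if $i=l+1$. It vanishes if $i>l+1$, since then $\tau_{<i}\ne\tau'_{<i}$. As the signs in $z(\tau)$ alternate, we obtain $\beta_jp_j(z(\tau))\le2n$. By \eqref{eq:weights}, $\alpha_jp_j(z(\tau))\le n$, which proves (S2).

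Thus $\xi$ is a $j$-system. Summing over the path of $\tau$ itself gives
\[
 |y(\tau)|_s\ge\alpha_jp_j(y(\tau))\ge n^2\alpha_j/\beta_j=n\sqrt n\exp(h_j(s))
\]
for every $\tau$, and Claim 2 follows.

\medskip\noindent\textit{Claim 3.}\quad Suppose that $n_j=\lfloor\Lambda(t)\rfloor$, and let $\xi$ be a $j$-system in $X_t$. For every $j$-position $\sigma$ and all distinct $a,b\in\NN$, there is $E\in\E_j$ such that
\[
 \alpha_k(t)\,p_k\Bigl(\sum_{u\in E}(\xi_{\sigma,a,u}-\xi_{\sigma,b,u})\Bigr)\le2
\]
for all $k\ne j$ with $n_k\le\Lambda(t)^2$.

Write $n=n_j$, $\Lambda=\Lambda(t)$, and $K=\{k\ne j:n_k\le\Lambda^2\}$. Since $\Lambda<n+1$ and $(1+1/81)^{13}<2$, we have
\[
 \Lambda^5<2n^5,
 \qquad
 \Lambda^{13}<2n^{13}\le M_j.
\]
In particular, $n_k^2\le\Lambda^4\le M_j$ for $k\in K$. For $u\in V_j$, put $x_u=\xi_{\sigma,a,u}-\xi_{\sigma,b,u}$, so that $|x_u|_t\le1$ by (S1), and define
\[
 S_u=\bigcup_{k\in K}\{\gamma\in\Gamma_k:\alpha_k|x_u(\gamma)|>\Lambda^{-5}\}.
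\]
We check the two multiplicity bounds in Lemma~\ref{lem:edge}.

Suppose that some $S_u$ contains $\lceil\Lambda^{13}\rceil$ distinct points. Put $\omega_\gamma=\Lambda^{-8}$ at these points and $\omega_\gamma=0$ elsewhere. Then $\sum_\gamma\omega_\gamma\le2\Lambda^5\le\Lambda^6$. Since $\alpha_k\le1$, we have $|x_u(\gamma)|>\Lambda^{-5}$ on $S_u$. Hence $Q_\Lambda(x_u)>1$, a contradiction. It follows that $|S_u|\le M_j$.

Suppose next that a point $\gamma\in\Gamma_k$ belongs to $S_u$ for all $u$ in a set $U$ of size $n^7$. Choose scalars $\theta_u$ of modulus one with $\theta_ux_u(\gamma)=|x_u(\gamma)|$. The point $\gamma$ lies in a cell, and $\beta_k\ge\alpha_k$. Therefore
\[
 \Bigl|\sum_{u\in U}\theta_ux_u\Bigr|_t
 \ge\beta_k\sum_{u\in U}|x_u(\gamma)|
 >n^7\Lambda^{-5}>n,
\]
contrary to (S1). Hence each point belongs to $S_u$ for fewer than $n^7\le M_j$ vertices $u$.

Let $E$ be the edge given by Lemma~\ref{lem:edge}. Take $k\in K$ and a path $A$ in $\Gamma_k$. For every $u\in E$, we have $\alpha_k|\sum_{\gamma\in A}x_u(\gamma)|\le|x_u|_t\le1$. With at most one exception, $S_u$ is disjoint from $A$, and then the same quantity is at most $n_k^2\Lambda^{-5}\le\Lambda^{-1}$. The sum over $u\in E$ is therefore at most $1+n/\Lambda\le2$. This establishes Claim 3.

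\medskip\noindent\textit{Claim 4.}\quad If $n_j=\lfloor\Lambda(t)\rfloor$, then $\varphi_j(X_t)\le\sqrt{n_j}\exp(h_j(t))$.

Write $n=n_j$ and $\Lambda=\Lambda(t)$, and put
\[
 \kappa=\sqrt n\exp(h_j(t))=n\alpha_j/\beta_j\ge n^{1/4}\ge3.
\]
Let $\xi$ be a $j$-system in $X_t$, and let $\eps>0$. We construct a $j$-branch $\tau$, integers $0=m_0<\cdots<m_n$, and finite sets $\varnothing=F_0\subseteq\cdots\subseteq F_n\subseteq\Gamma$ such that the vectors $y_i=y_i(\tau)$ satisfy
\begin{gather}
 \|P_{m_{i-1}}y_i\|\le\eps,\qquad\|y_i-P_{m_i}y_i\|\le\eps,\label{eq:hump}\\
 |y_i(\gamma)|\le\eps\qquad(\gamma\notin F_i\setminus F_{i-1}),\label{eq:disjoint}\\
 \alpha_kp_k(y_i)\le2\qquad(k\ne j,\ n_k\le\Lambda^2).\label{eq:other}
\end{gather}

Suppose that $\sigma=\tau_{<i}$, $m_{i-1}$, and $F_{i-1}$ have been chosen. By (S1), each of the finitely many sequences $(\xi_{\sigma,a,u})_{a\in\NN}$, $u\in V_j$, is bounded. The operator $P_{m_{i-1}}$ has finite rank, and $F_{i-1}$ is finite. By compactness, there are distinct $a_i,b_i\in\NN$ such that the vectors $x_u=\xi_{\sigma,a_i,u}-\xi_{\sigma,b_i,u}$ satisfy
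\[
 \|P_{m_{i-1}}x_u\|\le\eps/n,
 \qquad
 |x_u(\gamma)|\le\eps/n
 \qquad(u\in V_j,\ \gamma\in F_{i-1}).
\]
Let $E_i$ be the edge given by Claim 3 for $\sigma,a_i,b_i$, and take $(a_i,b_i,E_i)$ as the $i$th move. Then $y_i=\sum_{u\in E_i}x_u$ satisfies \eqref{eq:other}, the first inequality in \eqref{eq:hump}, and \eqref{eq:disjoint} on $F_{i-1}$. Since $P_my_i\to y_i$ and $(y_i(\gamma))_\gamma\in c_0(\Gamma)$, the remaining requirements hold when $m_i$ and $F_i$ are large enough. This completes the construction.

Put $y=y(\tau)$, $z=z(\tau)$, and $\eps'=2n\Lambda^6\eps$. By (S2), $|z|_t\le n$. We estimate the terms of \eqref{eq:norm} at $y$ in turn.

By \eqref{eq:hump}, the vectors $v_i=(P_{m_i}-P_{m_{i-1}})y_i$ satisfy $\|y_i-v_i\|\le2\eps$. Parts (a) and (c) of Lemma~\ref{lem:smoothing} give $W_\Lambda(y)\le3W_\Lambda(z)+8n\Lambda\eps$. Hence
\begin{equation}\label{eq:first-term}
 \Lambda^{-9}W_\Lambda(y)\le3n+\eps'.
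\end{equation}

By \eqref{eq:disjoint}, for each $\gamma$ there is at most one $i$ with $|y_i(\gamma)|>\eps$. Thus $|y(\gamma)|\le|z(\gamma)|+2n\eps$ for all $\gamma$. Since $\beta_kn_k\le\Lambda^2$ by \eqref{eq:weights} and \eqref{eq:cutoff}, it follows that
\begin{equation}\label{eq:middle-terms}
 Q_\Lambda(y)\le n+\eps',
 \qquad
 \beta_kc_k(y)\le n+\eps'\quad(k\in\NN).
\end{equation}

It remains to estimate $\alpha_kp_k(y)$. If $k\ne j$ and $n_k\le\Lambda^2$, then \eqref{eq:other} gives $\alpha_kp_k(y)\le2n$. If $n_k>\Lambda^2$, then \eqref{eq:seminorms}, \eqref{eq:weights}, \eqref{eq:cutoff}, and \eqref{eq:first-term} give
\[
 \alpha_kp_k(y)\le\Lambda^{-9}\|y\|\le\Lambda^{-9}W_\Lambda(y)\le3n+\eps'.
\]
For $k=j$, \eqref{eq:seminorms} and \eqref{eq:middle-terms} give
\[
 \alpha_jp_j(y)\le n\alpha_jc_j(y)=\kappa\beta_jc_j(y)\le\kappa(n+\eps').
\]
Since $\kappa\ge3$, we conclude that $|y|_t\le\kappa(n+\eps')$. As $\eps$ is arbitrary, $\inf_\tau|y(\tau)|_t\le\kappa n$ for every $j$-system in $X_t$, and Claim 4 follows.

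\medskip
We can now prove \eqref{eq:bilipschitz} and \eqref{eq:isometric}. The function $\rho$ is $1$-Lipschitz and is constant on the ball of radius $R$, so Claim 1 gives both upper bounds.

For the lower bounds, assume that $\rho(s)\ge\rho(t)$, and put $\Delta=\|s-t\|_\infty$ and $d=\dBM(X_s,X_t)$. For every $r\in\ell_\infty$, we have
\begin{equation}\label{eq:floor}
 \lfloor\Lambda(r)\rfloor\ge\exp(8\rho(r))>81.
\end{equation}
Fix $\nu\in\NN$, and choose $\theta\in\{-1,1\}$ with $\theta s(\nu)\ge\theta t(\nu)$. Let $j$ be the index with $(n_j,\nu_j)=(\lfloor\Lambda(t)\rfloor,\theta\nu)$. By \eqref{eq:floor}, $L_j\ge2\rho(t)$. Hence $h_j(t)=\theta t(\nu)$ and $h_j(s)=\min\{\theta s(\nu),L_j\}$. Claim 2 applies to $X_s$ and Claim 4 applies to $X_t$, so \eqref{eq:invariant} gives
\begin{equation}\label{eq:coordinate}
 d\ge h_j(s)-h_j(t)=\min\{\theta s(\nu),L_j\}-\theta t(\nu).
\end{equation}
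If $\|s\|_\infty,\|t\|_\infty\le R$, the right-hand side equals $|s(\nu)-t(\nu)|$. Taking the supremum over $\nu$ proves \eqref{eq:isometric}. In general, $L_j-\theta t(\nu)\ge\rho(t)$, and \eqref{eq:coordinate} gives
\begin{equation}\label{eq:truncated}
 d\ge\min\{\Delta,\rho(t)\}.
\end{equation}

Finally, let $k$ be the index with $(n_k,\nu_k)=(\lfloor\Lambda(s)\rfloor,0)$. Claims 2 and 4 give $\varphi_k(X_s)=\sqrt{n_k}\exp(h_k)$. In either case of \eqref{eq:radial-choice}, \eqref{eq:invariant} and \eqref{eq:floor} imply
\[
 \dBM(X_s,X)\ge L_k\ge2\rho(s)\ge\Delta.
\]
Together with \eqref{eq:radial-upper} for $t$, this gives $\Delta\le d+135\rho(t)$. By \eqref{eq:truncated}, either $d\ge\Delta$ or $d\ge\rho(t)$. In both cases $\Delta\le136d$, which completes the proof of \eqref{eq:bilipschitz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), choose $R\ge1$ so that the given subset lies in the ball of radius $R$ about the origin, and apply \eqref{eq:isometric}. Part (ii) follows from \eqref{eq:bilipschitz}, since $136\cdot199<3\cdot10^4$. The assertions about separable metric spaces follow by composing with the Fr\'echet map. Part (iii) is contained in Proposition~\ref{prop:obstruction}.
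\end{proof}

For unbounded metric spaces, parts (ii) and (iii) leave a gap between two absolute constants. We have made no attempt to optimize the larger one.

\begin{problem}\label{prob:constant}
Let $X$ be a separable infinite-dimensional Banach space, and let $\eps>0$. Does every separable metric space embed into $\I(X)$ with distortion at most $2+\eps$?
\end{problem}

\end{document}
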